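\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bN}{\mathbb N}
\newcommand{\bC}{\mathbb C}

\begin{document}
\title{Infinitely Many Complemented Subspaces of $B(H)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Banach space $B(H)$ of bounded operators on a separable Hilbert space has infinitely many pairwise non-isomorphic, infinite dimensional complemented subspaces. The same holds for the compact operators and for the trace class.

The subspaces are primary Banach lattices. They are built from Gaussian matrices and are told apart by a pigeonhole argument on the levels of a tree.
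\end{abstract}

\tableofcontents

\section{Introduction}
Let $H$ be a separable, infinite dimensional Hilbert space. The compact operators $K(H)$, the trace class $S_1$ and the algebra $B(H)$ are the noncommutative counterparts of $c_0$, $\ell^1$ and $\ell^\infty$. Up to isomorphism, each of these sequence spaces has just one infinite dimensional complemented subspace; see A.~Pe\l czy\'nski \cite{pe} and J.~Lindenstrauss \cite{li}. G.~Blower \cite{bl} proved that $B(H)$ is primary: in any decomposition into two summands, one summand is isomorphic to the whole space.

The problem of determining the complemented subspaces of the Schatten classes goes back to J.~Arazy and J.~Lindenstrauss \cite{al}. For $K(H)$, $S_1$ and $B(H)$ the known examples are assembled from rectangular blocks of matrices. They are of two kinds.
\begin{enumerate}
\item Rows and columns give the complemented subspaces of $c_0(\ell^2)$, $\ell^1(\ell^2)$ and $\ell^\infty(\ell^2)$. The first two of these spaces are studied by J.~Bourgain, P.~Casazza, J.~Lindenstrauss and L.~Tzafriri \cite{bclt}.
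\item Blocks that are large in both directions give spaces containing all matrix algebras, uniformly complemented.
\end{enumerate}
The resulting lists are finite. In $B(H)$ one finds $\ell^2$, $\ell^\infty$, $\ell^\infty\oplus\ell^2$, $\ell^\infty(\ell^2)$ and $B(H)$. In $K(H)$, H.~P.~Rosenthal \cite{ro2} counts eleven Banach spaces. To our knowledge it has remained open whether there are any others, and whether their number is finite. For $L^p$, $1<p\ne2<\infty$, infinitely many complemented subspaces were found by G.~Schechtman \cite{sc}.

In this note we show that \emph{each of $B(H)$, $K(H)$ and $S_1$ has infinitely many pairwise non-isomorphic primary complemented subspaces, none of which is of the two kinds above.} They are direct sums of finite dimensional lattices whose norms involve $m+1$ levels of a tree. Theorem~\ref{embed} shows that they are complemented, Theorem~\ref{distinct} that $m$ is an isomorphic invariant, and Theorem~\ref{primary} that they are primary.

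For $m=1$ our lattices are the case $p=\infty$ of Rosenthal's spaces $X_p$ \cite{ro1}. Such spaces are known to be complemented in free products of von Neumann algebras, by the inequality of D.~Voiculescu \cite{vo} and the work of M.~Junge \cite{ju}; see also \cite{jpx}. Section~3 iterates a random matrix form of that idea. Norms given by several partitions and weights were studied for finite $p$ by D.~Alspach and S.~Tong \cite{at}.

All our statements concern bounded projections. We do not settle Rosenthal's problem \cite{ro2} of classifying the \emph{completely} complemented subspaces of $K(H)$. Nor do we know whether the number of complemented subspaces is uncountable.

\section{Notation and Preliminaries}
\paragraph{Factorization.}
Scalars are complex. We say that $X$ \emph{factors through} $Y$ with constant $C$ if there are operators $u:X\to Y$ and $v:Y\to X$ with
$$vu=\Id_X\quad\text{and}\quad\|u\|\,\|v\|\le C .$$
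This holds for some $C$ exactly when $X$ is isomorphic to a complemented subspace of $Y$.

The $D\times D$ matrices with the operator norm are denoted by $M_D$. The trace $\tr$ is not normalized, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The space $K_0=(\sum_D M_D)_{c_0}$ of block diagonal matrices is the range of a contractive projection on $K(H)$.

\paragraph{The Spaces $X_{m,n}$.}
Let $m\ge0$ and $n\ge2$. Write $\Lambda_{m,n}=\{1,\dots,n^2\}^m$ for the set of words of length $m$ in $n^2$ letters. For a word $j$ and $0\le h\le m$, let $B_h(j)$ consist of the words that agree with $j$ in the first $m-h$ letters. We call such a set a \emph{block of height} $h$. It has $n^{2h}$ elements. For non-negative $t=(t_j)_{j\in\Lambda_{m,n}}$ put
$$N(t)=\max_{0\le h\le m}\ \max_{B\text{ of height }h}\ n^{-h}\sum_{j\in B}t_j .$$
The space $X_{m,n}$ is $\bC^{\Lambda_{m,n}}$ with the norm
$$\|a\|=N\big((|a_j|^2)_j\big)^{1/2}.$$
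Its unit vectors $e_j$ and coordinate functionals $e_j^*$ have norm one. For $k\le m$, the vectors supported on one block of height $k$ form a contractively complemented isometric copy of $X_{k,n}$.

\paragraph{Changing the Alphabet.}
For every $r\in\bN$,
\begin{equation}\label{nest}
X_{m,n}\text{ factors through }X_{m,nr}\text{ with constant }1 .
\end{equation}
Indeed, regard $\{1,\dots,n^2\}\times\{1,\dots,r\}$ as a part of the larger alphabet. Words in these letters are pairs $(j,\kappa)$ with $\kappa\in\{1,\dots,r\}^m$. Let $ua$ equal $a_j$ at $(j,\kappa)$ and vanish at all other words, and put $(vz)_j=r^{-m}\sum_\kappa z_{(j,\kappa)}$. Then $u$ is an isometry and $vu=\Id$. If $B$ has height $h$, the pairs $(j,\kappa)$ with $j\in B$ lie in $r^{m-h}$ blocks of height $h$. Hence
$$\sum_{j\in B}|(vz)_j|^2\le r^{-m}\,r^{m-h}(nr)^h\|z\|^2=n^h\|z\|^2 ,$$
and $\|v\|\le1$.

\paragraph{The Spaces $Y_m$ and $Z_m$.}
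Let $I=\bN\times\bN$. For $m\ge1$ define
$$Y_m=\Big(\sum_{(k,l)\in I}X_{m,2^k}\Big)_{c_0},\qquad
Z_m=Y_m^{**}=\Big(\sum_{(k,l)\in I}X_{m,2^k}\Big)_{\infty}.$$
Every summand is repeated infinitely often, so that
\begin{equation}\label{repeat}
Y_m\cong c_0(Y_m),\qquad Y_m^*\cong\ell^1(Y_m^*),\qquad Z_m\cong\ell^\infty(Z_m).
\end{equation}

\paragraph{Gaussian Matrices.}
Let $G$ be a $D\times M$ matrix with independent, real, centered Gaussian entries of variance $1/D$, and let $S$ be a real $M\times M$ matrix. The Chevet--Gordon inequality \cite{go} gives $\mathbb E\|GS\|\le\|S\|+D^{-1/2}\|S\|_2$. By Gaussian concentration \cite[Chapter 1]{lt}, the estimate
\begin{equation}\label{chevet}
\|GS\|\le(1+\varepsilon)\|S\|+D^{-1/2}\|S\|_2
\end{equation}
fails with probability at most $\exp(-\varepsilon^2D/2)$.

\paragraph{The Little Grothendieck Theorem.}
See \cite{djt}. If $\Gamma$ is finite and $S$ maps $\ell^\infty(\Gamma)$ into a Hilbert space, then for any finite sequence $(z^i)$,
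\begin{equation}\label{gt}
\sum_i\|Sz^i\|^2\le2\|S\|^2\max_{\gamma\in\Gamma}\sum_i|z^i(\gamma)|^2 .
\end{equation}

\paragraph{Local Reflexivity.}
See \cite{djt}. Let $X$ and $F\subseteq Y^*$ be finite dimensional, let $u:X\to Y^{**}$, and let $\varepsilon>0$. There is $u':X\to Y$ with $\|u'\|\le(1+\varepsilon)\|u\|$ and $\langle f,u'x\rangle=\langle ux,f\rangle$ for $x\in X$, $f\in F$.

Consequently, if $X$ factors through $Y^{**}$ with constant $C$, then it factors through $Y$ with any constant larger than $C$. To see this, apply the principle first to $v^*:X^*\to Y^{***}$ and the subspace $u(X)$, obtaining $s:X^*\to Y^*$. Then apply it to $u$ and the subspace $s(X^*)$. This gives $s^*u'=\Id_X$.

\section{Factorization through $B(H)$.}
In this section we place the spaces just defined inside $K(H)$, $S_1$ and $B(H)$.

\begin{theorem}\label{embed}
For every $m\ge1$ the space $Y_m$ factors through $K_0$ with constant $m+2$. Hence $Y_m$, $Y_m^*$ and $Z_m$ are isomorphic to complemented subspaces of $K(H)$, $S_1$ and $B(H)$, respectively.
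\end{theorem}

The theorem rests on the following finite dimensional statement. Its second condition bounds the projection, and its third bounds the embedding.

\begin{prop}\label{matrices}
Let $m\ge0$, $n\ge2$ and $C>m+1$. There exist $d\in\bN$ and real positive semidefinite matrices $p_j$, $j\in\Lambda_{m,n}$, of size $n^md$, satisfying the following conditions:
\begin{enumerate}
\item $\tr p_j=d$ for every $j$.
\item If $B$ is a block of height $h$, the ranges of the $p_j$, $j\in B$, span a space of dimension at most $n^hd$.
\item $\|\sum_jt_jp_j\|\le C^2N(t)$ for every non-negative $t$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $m$. For $m=0$ there is a single word, and we take $d=1$ and $p=1$.

Let $m\ge1$. Choose $C_0>m$ and $0<\varepsilon<1$ with
$$\big((1+\varepsilon)C_0+1\big)^2\le(1-\varepsilon)C^2 .$$
Take $d$ and $p_j$, $j\in\Lambda_{m-1,n}$, as given by the induction hypothesis for the constant $C_0$. The three conditions persist when each $p_j$ is replaced by the direct sum of $L$ copies of itself and $d$ by $Ld$. We may therefore assume that $D=n^md$ is as large as we wish.

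Let $G_1,\dots,G_{n^2}$ be independent $D\times n^{m-1}d$ Gaussian matrices with entries of variance $1/D$, and let $G=(G_1,\dots,G_{n^2})$. Write the words of length $m$ as $(i,j)$, where $i$ is the first letter, and put
$$q_{(i,j)}=G_ip_jG_i^* .$$
The trace of $q_{(i,j)}$ has mean $d$ and variance $2\tr(p_j^2)/D\le2d^2/D$. By Chebyshev's inequality,
\begin{equation}\label{trace}
\tr q_{(i,j)}\ge(1-\varepsilon)d
\end{equation}
fails with probability at most $2/(\varepsilon^2D)$.

Next fix $t\ge0$ with $N(t)\le1$, and form the block diagonal matrix
$$A_t=\bigoplus_{i=1}^{n^2}\ \sum_jt_{(i,j)}p_j .$$
The constraints from blocks of height less than $m$, together with the induction hypothesis, give $\|A_t\|\le C_0^2$. The block of height $m$ gives
$$\tr A_t=d\sum_{i,j}t_{(i,j)}\le dn^m=D .$$
Since $\sum t_{(i,j)}q_{(i,j)}=GA_tG^*$, we may apply \eqref{chevet} with $S=A_t^{1/2}$. Outside a set of probability $\exp(-\varepsilon^2D/2)$ we get
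\begin{equation}\label{norm}
\Big\|\sum_{i,j}t_{(i,j)}q_{(i,j)}\Big\|\le\big((1+\varepsilon)C_0+1\big)^2\le(1-\varepsilon)C^2 .
\end{equation}

The set $\{t\ge0:N(t)\le1\}$ is a polytope that does not depend on $D$. For large $D$ we can thus fix $G$ so that \eqref{trace} holds for every word and \eqref{norm} holds at every vertex. By convexity, \eqref{norm} holds on the whole polytope. Define
$$p_{(i,j)}=\frac{d}{\tr q_{(i,j)}}\,q_{(i,j)} .$$
The first condition is clear. The third follows from \eqref{norm}, since $p_{(i,j)}\le(1-\varepsilon)^{-1}q_{(i,j)}$.

It remains to check the second condition. A block of height $h<m$ has the form $\{i\}\times B$. The corresponding ranges lie in the image under $G_i$ of a space of dimension at most $n^hd$. For $h=m$ the condition holds because the matrices have size $D$.
\end{proof}

\paragraph{Proof of Theorem \ref{embed}.}
Fix $n$, and apply Proposition~\ref{matrices} with $C=m+2$. Put $D=n^md$. Let $\mathcal M$ be the space of block columns $z=(z_j)_{j\in\Lambda_{m,n}}$, $z_j\in M_D$, with the operator norm
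$$\|z\|=\Big\|\sum_jz_j^*z_j\Big\|^{1/2}.$$
It is a contractively complemented corner of every sufficiently large matrix algebra. Define $u:X_{m,n}\to\mathcal M$ and $v:\mathcal M\to X_{m,n}$ by
$$ua=(a_jp_j^{1/2})_j,\qquad(vz)_j=d^{-1}\tr(z_jp_j^{1/2}).$$
The first condition of the proposition gives $vu=\Id$, and the third gives $\|u\|\le m+2$.

Let $B$ be a block of height $h$, and let $Q$ be the orthogonal projection onto the span of the ranges of the $p_j$, $j\in B$. For $j\in B$ we have $p_j^{1/2}=Qp_j^{1/2}$. The Cauchy--Schwarz inequality gives $|(vz)_j|^2\le d^{-1}\|z_jQ\|_2^2$. Summing, and using the second condition, we obtain
$$\sum_{j\in B}|(vz)_j|^2\le d^{-1}\tr\Big(Q\sum_jz_j^*z_j\,Q\Big)\le d^{-1}\|z\|^2\tr Q\le n^h\|z\|^2 .$$
Thus $\|v\|\le1$.

Now assign a different summand of $K_0$ to each index in $I$, and take the direct sums of these operators. This factors $Y_m$ through $K_0$, hence through $K(H)$. The remaining assertions follow by taking adjoints.
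\qed

\section{Factorization through Lattices of Bounded Multiplicity.}
In this section we show that the spaces $Z_m$ form a strictly increasing chain. As observed in Section~2, $X_{k,n}$ is contractively complemented in $X_{m,n}$ for $k\le m$, so $Z_k$ factors through $Z_m$.

\begin{theorem}\label{distinct}
Let $m\ge1$. The space $Z_m$ factors neither through $\ell^\infty(\ell^2)$ nor through any $Z_k$ with $k<m$. In particular, each of the sequences $(Z_m)$, $(Y_m)$ and $(Y_m^*)$ consists of pairwise non-isomorphic spaces. None of these spaces contains the matrix algebras uniformly complemented.
\end{theorem}

We first describe the invariant. Let $\Gamma$ and $\mathcal C$ be finite sets, and let $V$ be $\bC^\Gamma$ with a norm of the form
\begin{equation}\label{weights}
\|z\|^2=\max_{c\in\mathcal C}\|z\|_c^2,\qquad\|z\|_c^2=\sum_{\gamma\in\Gamma}w_c(\gamma)|z(\gamma)|^2,
\end{equation}
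where $w_c\ge0$. We say that $V$ has \emph{multiplicity at most} $m$ if, for each $\gamma$, at most $m$ of the numbers $w_c(\gamma)$ are non-zero. This property passes to finite $\ell^\infty$-sums. Euclidean spaces have multiplicity one. The space $X_{k,n}$, whose weights are $n^{-h}1_B$, has multiplicity at most $k+1$.

\begin{prop}\label{lower}
Let $m\ge1$, and let $V$ have multiplicity at most $m$. If $X_{m,n}$ factors through $V$ with constant $C$, then
$$C\ge\frac{\sqrt n}{2m(m+1)} .$$
\end{prop}

The order $\sqrt n$ is sharp, because omitting the block of height $m$ changes the norm of $X_{m,n}$ by a factor of at most $\sqrt n$. The proof uses the following standard consequence of \eqref{gt}, a case of the factorization theory of Krivine and Maurey.

\begin{lemma}\label{dom}
Let $V$ be normed by \eqref{weights}, and let $S$ map $V$ into a Hilbert space. There is a probability $\pi$ on $\mathcal C$ such that
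$$\|Sz\|^2\le2\|S\|^2\sum_c\pi(c)\|z\|_c^2,\qquad z\in V .$$
\end{lemma}

\begin{proof}
Given finitely many $z^i\in V$, put $f=(\sum_i|z^i|^2)^{1/2}$. The operator $g\mapsto S(fg)$ on $\ell^\infty(\Gamma)$ has norm at most $\|S\|\,\|f\|$. Apply \eqref{gt} to it and to the functions $z^i/f$, where $0/0=0$. This gives
$$\sum_i\|Sz^i\|^2\le2\|S\|^2\max_c\sum_i\|z^i\|_c^2 .$$
Hence the convex cone formed by the vectors
$$\Big(\sum_i\big(2\|S\|^2\|z^i\|_c^2-\|Sz^i\|^2\big)\Big)_{c\in\mathcal C}$$
does not meet the open negative orthant. A separating functional, suitably normalized, is the required probability.
\end{proof}

\paragraph{Proof of Proposition \ref{lower}.}
Let $u:X_{m,n}\to V$ and $v:V\to X_{m,n}$ satisfy $vu=\Id$, $\|v\|\le1$ and $\|u\|\le C$. Write $x_j=ue_j$ and $(vz)_j=\sum_\gamma y_j(\gamma)z(\gamma)$. Then
\begin{equation}\label{one}
\sum_\gamma x_j(\gamma)y_j(\gamma)=1 .
\end{equation}

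We apply Lemma~\ref{dom} in both directions. For $c\in\mathcal C$, the operator $a\mapsto w_c^{1/2}\,ua$ from $X_{m,n}$ to $\ell^2(\Gamma)$ has norm at most $C$. So there is a probability $\theta_c$ on the set of all blocks such that, for every word $j$,
\begin{equation}\label{theta}
\|x_j\|_c^2\le2C^2\sum_{s=0}^mn^{-s}\,\theta_c(B_s(j)) .
\end{equation}
For a block $B$ of height $h$, the operator $z\mapsto(vz)|_B$ from $V$ to $\ell^2(B)$ has norm at most $n^{h/2}$. So there is a probability $\pi_B$ on $\mathcal C$ such that the weight
$$W_B=n^h\sum_c\pi_B(c)\,w_c$$
satisfies $|(vz)_j|^2\le2\sum_\gamma W_B(\gamma)|z(\gamma)|^2$ for all $j\in B$ and $z\in V$. It follows that $W_B$ is positive on the support of $y_j$, and that
\begin{equation}\label{pi}
\sum_{\gamma:\,y_j(\gamma)\ne0}\frac{|y_j(\gamma)|^2}{W_B(\gamma)}\le2,\qquad j\in B .
\end{equation}

Fix a word $j$, and put $\omega_j=\min_hW_{B_h(j)}$. Summing \eqref{pi} over the $m+1$ blocks that contain $j$ gives $\sum_\gamma|y_j(\gamma)|^2/\omega_j(\gamma)\le2(m+1)$, the sum again taken over the support of $y_j$. By \eqref{one} and the Cauchy--Schwarz inequality,
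\begin{equation}\label{cs}
1\le2(m+1)\sum_\gamma\omega_j(\gamma)|x_j(\gamma)|^2 .
\end{equation}

Now we use the multiplicity. Let $\sigma_j(c)$ be the second largest, counted with repetitions, of the $m+1$ numbers
$$n^h\pi_{B_h(j)}(c),\qquad0\le h\le m .$$
Fix $\gamma$. At most $m$ indices $c$ have $w_c(\gamma)>0$. Color each height $h$ by one of these indices for which $\pi_{B_h(j)}(c)\,w_c(\gamma)$ is maximal. If $h$ has color $c$, then
$$\omega_j(\gamma)\le W_{B_h(j)}(\gamma)\le m\,n^h\pi_{B_h(j)}(c)\,w_c(\gamma).$$
Two of the $m+1$ heights have the same color. Therefore
\begin{equation}\label{pigeon}
\omega_j(\gamma)\le m\sum_c\sigma_j(c)\,w_c(\gamma).
\end{equation}
Moreover, for every height $s$, the definition of $\sigma_j(c)$ gives
$$\sigma_j(c)\le\sum_{h\ne s}n^h\pi_{B_h(j)}(c).$$
Inserting \eqref{pigeon} into \eqref{cs}, and then using \eqref{theta}, we arrive at
\begin{equation}\label{main}
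1\le4m(m+1)C^2\sum_{\substack{0\le h,s\le m\\h\ne s}}R_{h,s}(j),
\end{equation}
where
$$R_{h,s}(j)=n^{h-s}\sum_c\pi_{B_h(j)}(c)\,\theta_c(B_s(j)).$$

We claim that for $h\ne s$ the average of $R_{h,s}(j)$ over all words $j$ is at most $1/n$. If $h<s$, then $R_{h,s}(j)\le n^{h-s}$ for each $j$, because $\theta_c\le1$ and $\pi_{B_h(j)}$ is a probability.

If $h>s$, we average first over a fixed block $B$ of height $h$. It splits into $n^{2(h-s)}$ blocks of height $s$, and their total $\theta_c$-mass is at most one. Hence the average of $\theta_c(B_s(j))$ over $j\in B$ is at most $n^{-2(h-s)}$. Since $\pi_{B_h(j)}=\pi_B$ for $j\in B$, the average of $R_{h,s}$ over $B$ is at most $n^{-(h-s)}$. This proves the claim.

The sum in \eqref{main} has $m(m+1)$ terms. Averaging over $j$ gives $1\le4m^2(m+1)^2C^2/n$, as required.
\qed

\paragraph{Proof of Theorem \ref{distinct}.}
Let $Y$ be $c_0(\ell^2)$, or $Y_k$ with $k<m$. We show that
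\begin{equation}\label{nonuniform}
\text{the spaces }X_{m,2^r},\ r\in\bN,\text{ do not factor uniformly through }Y^{**}.
\end{equation}
Suppose they all factor with constant $C$. By local reflexivity they factor through $Y$ with constant $2C$. The projections of $Y$ onto finite sets of coordinates are contractive and converge strongly to the identity. By a small perturbation, each $X_{m,2^r}$ therefore factors with constant $3C$ through a finite $\ell^\infty$-sum of Euclidean spaces or of spaces $X_{k,n}$. Such a sum has multiplicity at most $m$. For large $r$ this contradicts Proposition~\ref{lower}.

Each $X_{m,2^r}$ is a summand of $Z_m$, so \eqref{nonuniform} gives the first assertion. The second follows, since an isomorphism $Y_m\cong Y_k$ or $Y_m^*\cong Y_k^*$ induces an isomorphism $Z_m\cong Z_k$.

Finally, suppose the algebras $M_D$ factored uniformly through $Z_m$ or $Y_m$. By the proof of Theorem~\ref{embed}, the spaces $X_{m+1,n}$ would factor uniformly through $Z_m$, contrary to \eqref{nonuniform} for $m+1$. By duality, the spaces $M_D^*$ do not factor uniformly through $Y_m^*$. Neither do the $M_D$, since $Y_m^*$ embeds into $S_1$, which has cotype $2$.
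\qed

\medskip
The same examples give an alternative for general von Neumann algebras.

\begin{cor}
Let $\mathcal A$ be an infinite dimensional von Neumann algebra with separable predual. Either every infinite dimensional complemented subspace of $\mathcal A$ is isomorphic to $\ell^\infty$, or there are infinitely many pairwise non-isomorphic ones.
\end{cor}

\begin{proof}
If $\mathcal A$ is a finite sum of matrix algebras over abelian algebras, it is isomorphic to $\ell^\infty$ as a Banach space, and \cite{li} applies. Otherwise the type decomposition provides orthogonal non-zero projections $f_D\in\mathcal A$, $D\in\bN$, such that $f_D$ is a sum of $D$ equivalent projections. Thus $\mathcal A$ contains $K_0^{**}=(\sum M_D)_\infty$ as a $*$-subalgebra. This subalgebra is complemented, by Arveson's extension theorem. Now apply Theorems~\ref{embed} and~\ref{distinct}.
\end{proof}

\section{Factorization through Operators on $Z_m$.}
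In this section we prove that our examples are primary.

\begin{theorem}\label{primary}
Let $m\ge1$, and let $T$ be a bounded operator on one of the spaces $Z_m$, $Y_m$, $Y_m^*$. There are operators $A$ and $B$ on that space such that
$$AUB=\Id,\qquad\|A\|\,\|B\|\le3,$$
where $U=T$ or $U=\Id-T$. Consequently all three spaces are primary.
\end{theorem}

We follow the localization method of J.~Bourgain \cite{bo}, which reduces $T$ to an operator acting on the finite dimensional summands one at a time. See \cite{bl} for $B(H)$, and \cite{mu} for its combination with blocking. Here a single average over isometries both separates a new block from the earlier ones and makes $T$ almost scalar on it.

Write $Z=Z_m$ and $F_k=X_{m,2^k}$. The indices $(k,l)\in I$ are said to have \emph{type} $k$. A set $J\subseteq I$ is \emph{full} if it contains infinitely many indices of each type. Let $Z(J)$ denote the vectors supported on $J$. For any operator $L:Z\to F_k$ and pairwise disjoint sets $J^1,\dots,J^M$,
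\begin{equation}\label{disjoint}
\sum_{r=1}^M\|L|_{Z(J^r)}\|\le\|L\|\dim F_k .
\end{equation}
Indeed, the norms of the restrictions of a functional to the spaces $Z(J^r)$ add up to at most its norm, and we apply this to each $e_j^*L$.

\begin{lemma}\label{step}
Let $T$ be an operator on $Z$, let $S\subseteq I$ be finite, and let $J\subseteq I\setminus S$ be full. For $k\in\bN$ and $\varepsilon>0$ there exist a finite set $S'\subseteq J$, a full set $J'\subseteq J\setminus S'$, a scalar $\lambda$, and contractions $E:F_k\to Z(S')$ and $P:Z\to F_k$, satisfying the following conditions:
\begin{enumerate}
\item $P$ depends only on the coordinates in $S'$, and $PE=\Id$.
\item $\|PTE-\lambda\,\Id\|\le2\varepsilon$.
\item $\|PT|_{Z(S)}\|\le\varepsilon$ and $\|PT|_{Z(J')}\|\le\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the finite group of isometries of $F_k$ generated by the changes of signs and by the permutations of the alphabet in each position. It contains $-\Id$, and its permutations act transitively on the words. Hence $\sum_gg^{-1}=0$, and for every operator $T_0$ on $F_k$ the average of $g^{-1}T_0g$ over $\mathcal G$ is a scalar.

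For $i\in J$ of type $k$, let $\iota_i:F_k\to Z$ and $\rho_i:Z\to F_k$ be the coordinate maps, and put $T_{ii'}=\rho_iT\iota_{i'}$. By compactness there are operators $T_0$ and $T_1$ such that
$$\|T_{ii}-T_0\|\le\varepsilon\quad\text{and}\quad\|\rho_iT|_{Z(S)}-T_1\|\le\varepsilon$$
for infinitely many such $i$. Take $M$ of them. By \eqref{disjoint}, the average of $\|T_{ii'}\|$ over the pairs $i\ne i'$ is at most $\|T\|\dim F_k/(M-1)$. For large $M$, a random choice therefore yields a subset $S'=\{i_g:g\in\mathcal G\}$ of cardinality $|\mathcal G|$ with
$$\sum_{i,i'\in S',\ i\ne i'}\|T_{ii'}\|\le\varepsilon .$$
Define
$$E=\sum_g\iota_{i_g}\,g,\qquad P=\frac1{|\mathcal G|}\sum_gg^{-1}\rho_{i_g},\qquad
\lambda\,\Id=\frac1{|\mathcal G|}\sum_gg^{-1}T_0\,g .$$
Then $E$ and $P$ are contractions, and the first two conditions hold. Since $\sum_gg^{-1}T_1=0$, we also have $\|PT|_{Z(S)}\|\le\varepsilon$.

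Finally, split $J\setminus S'$ into more than $\|T\|\dim F_k/\varepsilon$ full sets. By \eqref{disjoint}, applied to $L=PT$, one of them can serve as $J'$.
\end{proof}

\paragraph{Proof of Theorem \ref{primary}.}
First let $T$ act on $Z$. Put $\varepsilon=1/24$ and $J_1=I$. At stage $k$, apply Lemma~\ref{step} with $S=S_1\cup\dots\cup S_{k-1}$ and $J=J_k$. Denote the result by $S_k$, $J_{k+1}$, $\lambda_k$, $E_k$ and $P_k$.

Let $x_l\in F_l$ have norm at most one, and let $x=\sum_lE_lx_l$, the sum being taken coordinatewise. The terms with $l<k$ add up to a vector in the unit ball of $Z(S_1\cup\dots\cup S_{k-1})$. Those with $l>k$ add up to a vector in the unit ball of $Z(J_{k+1})$. Hence
\begin{equation}\label{diagonal}
P_kx=x_k\quad\text{and}\quad\|P_kTx-\lambda_kx_k\|\le4\varepsilon .
\end{equation}
The same holds for $\Id-T$ with the scalars $1-\lambda_k$. So for $U=T$ or $U=\Id-T$, the associated scalars have modulus at least $1/2$ for all $k$ in an infinite set $\mathcal K$.

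Choose an injection $\varphi:I\to\mathcal K$ such that $\varphi(i)\ge k$ whenever $i$ has type $k$. By \eqref{nest} there are contractions $u_i:F_k\to F_{\varphi(i)}$ and $v_i:F_{\varphi(i)}\to F_k$ with $v_iu_i=\Id$. Define contractions on $Z$ by
$$Ez=\sum_{i\in I}E_{\varphi(i)}u_iz_i,\qquad Pz=(v_iP_{\varphi(i)}z)_{i\in I}.$$
By \eqref{diagonal}, the operator $PUE$ is within $1/6$ of an operator that multiplies each summand by a scalar of modulus at least $1/2$. Thus $PUE$ is invertible, and its inverse has norm at most $3$. We take $A=(PUE)^{-1}P$ and $B=E$.

The sets $S_k$ are finite and disjoint, so $E$ and $P$ are second adjoints of operators on $Y_m$. If $T$ acts on $Y_m$ or on $Y_m^*$, we carry out the construction for $T^{**}$ or $T^*$, respectively. An operator is invertible exactly when its adjoint is, and the inverses have the same norm. This gives the factorization in those two cases.

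Finally, let $T$ be a projection. The factorization shows that the range of $U$ contains a complemented copy of the whole space. By \eqref{repeat} and Pe\l czy\'nski's decomposition method \cite{pe}, that range is isomorphic to the whole space.
\qed

\end{document}
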